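\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}

\title[Periodic points of ergodic group automorphisms]{On a characterization of the periodic point counts of ergodic group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which integer sequences count the periodic points of an
ergodic automorphism of a compact group, abelian or not. The criterion is an
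explicit condition on the $p$-adic orders of the multiplicative M\"obius
transform of the sequence, and every sequence satisfying it occurs on a
connected abelian group.
\end{abstract}

\maketitle

\section{Introduction}

The numbers $a_n$ of points fixed by the iterates of a map are among the oldest
invariants in dynamics, and for each class of maps one would like to know which
sequences occur. For arbitrary maps the answer is elementary \cite{PW}. It is
necessary and sufficient that
\begin{equation}\label{eq:dold}
 \frac1n\sum_{d\mid n}\mu(n/d)\,a_d\in\Z_{\ge0}\qquad\text{for all }n\ge1 .
\end{equation}
For a restricted class the question is harder. In the case of mixing shifts of
finite type it was settled by Kim, Ormes and Roush \cite{KOR}.

Ergodic automorphisms of compact groups form another basic class. Their
measurable structure has been understood since the work of Yuzvinskii \cite{Y},
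Lind \cite{L}, and Miles and Thomas \cite{MT}, but their periodic points behave
much less uniformly. On a torus, $a_n=|\det(B^n-1)|$ for an integer matrix $B$.
On solenoids this formula acquires $p$-adic corrections, which were computed by
Chothi, Everest and Ward \cite{CEW} and by Miles \cite{Mi}.

The inverse problem for groups was taken up in 2002 by Everest, van der Poorten,
Puri and Ward \cite{EPPW}. Besides \eqref{eq:dold} one must have $a_d\mid a_n$
whenever $d\mid n$, and these two conditions do not suffice. Moss \cite{Mo}
showed that for nilpotent groups the $p$-part of the sequence must satisfy
\eqref{eq:dold} on its own. In the other direction, Ward \cite{W} realized every
exponential growth rate by non-ergodic automorphisms of zero-dimensional groups,
and Haynes and White \cite{HW} obtained further growth rates. The problem is
discussed in the surveys \cite{MSW,BGW}. To our knowledge no necessary and
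sufficient condition was known, even for ergodic automorphisms of connected
abelian groups.

In this paper we solve the problem for ergodic automorphisms of all compact
groups, and separately for those of totally disconnected groups. As an
application, every exponential growth rate is attained by an ergodic
automorphism of a connected group. The non-ergodic case is not settled here; see
Section \ref{sec:end}.

\section{The realization problem}

\subsection{Periodic points of group automorphisms}

Compact groups are assumed Hausdorff and homomorphisms continuous. An
automorphism $\alpha$ of a compact group $X$ preserves Haar measure, and
ergodicity refers to this measure. A subgroup $Y$ is \emph{invariant} if
$\alpha(Y)=Y$. Put
\[
 \Fix_n(X)=\{x\in X:\ \alpha^n(x)=x\}.
\]
We say that $(X,\alpha)$ \emph{realizes} a sequence $a=(a_n)_{n\ge1}$ of positive
integers if $|\Fix_n(X)|=a_n$ for all $n$.

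Given any such sequence $a$, define positive rational numbers $b_n$ by
\[
 b_n=\prod_{d\mid n}a_d^{\,\mu(n/d)},\qquad\text{so that}\qquad
 a_n=\prod_{d\mid n}b_d .
\]
By a \emph{pair} $(p,m)$ we mean a prime $p$ and a positive integer $m$ with
$p\nmid m$. Let $f=f(p,m)$ be the multiplicative order of $p$ modulo $m$, and
let $v_p$ be the $p$-adic order.

\begin{definition}
The \emph{local sequence} of $a$ at $(p,m)$ is
$\delta(p,m)=(\delta_k(p,m))_{k\ge0}$, where
\[
 \delta_k(p,m)=\frac{v_p(b_{mp^k})}{f(p,m)} .
\]
\end{definition}

By M\"obius inversion, the local sequences are the unique solution of
\begin{equation}\label{eq:local}
 v_p(a_n)=\sum_{m\mid n,\ p\nmid m}f(p,m)\sum_{k=0}^{v_p(n)}\delta_k(p,m)
 \qquad\text{for all }p\text{ and }n .
\end{equation}

\subsection{The characterization}

Fix a pair $(p,m)$. Write $\varphi_0=1$ and $\varphi_k=p^{k-1}(p-1)$ for
$k\ge1$.

\begin{definition}\label{def:adm}
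The following sequences $(\delta_k)_{k\ge0}$, with integer parameters, are called
\emph{basic}.
\begin{itemize}
\item[(I)] $\delta_k=\min(r\varphi_k,s)$, where $1\le r\le s$ and $s=\infty$ is
allowed. If $(p,m)=(2,1)$, we exclude the case $r=1$, $s\in\{1,2,4,8,\dots\}$.
\item[(II)] $\delta_k=r\min(\varphi_k,\varphi_j)$ for $k\ne j$, and
$\delta_j=r\varphi_j+e$, where $r,e\ge1$ and $j\ge0$.
\end{itemize}
A sequence is \emph{admissible} at $(p,m)$ if it is a finite, possibly empty, sum
of basic sequences.
\end{definition}

\begin{Theorem}\label{thm:main}
For a sequence $a$ of positive integers the following are equivalent.
\begin{itemize}
\item[(i)] $a$ is realized by an ergodic automorphism of a compact group.
\item[(ii)] $a$ is realized by an ergodic automorphism of a connected compact
metrizable abelian group.
\item[(iii)] The local sequence $\delta(p,m)$ is admissible for every pair
$(p,m)$.
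\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:prof}
A sequence $a$ of positive integers is realized by an ergodic automorphism of a
totally disconnected compact group if and only if, for every pair $(p,m)$,
\[
 \delta_0(p,m)\in\Z_{\ge0}\quad\text{and}\quad
 \delta_k(p,m)=\varphi_k\,\delta_0(p,m)\ \text{ for all }k .
\]
\end{Theorem}

\begin{remark}\label{rem:fin}
Every basic sequence has $\delta_0\ge1$, so an admissible sequence is a sum of at
most $\delta_0$ basic ones.

If $(p,m)\ne(2,1)$, those with $r=1$ suffice. In type (I) one splits $s$ into $r$
nearly equal parts, and in type (II) one removes $r-1$ copies of
$\min(\varphi_k,\varphi_j)$. Hence for odd $p$, a sequence of integers $\delta_k$
is admissible exactly when there is a concave function
$g\colon\Z_{\ge0}\to\Z_{\ge0}$ with $g(0)=0$ such that $\delta_k\ge g(\varphi_k)$
for all $k$, with equality unless $g$ has a corner at $\varphi_k$.
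\end{remark}

\begin{remark}
For each prime $p$, the sequence $a_n=p^{1+v_p(n)}$ satisfies all the necessary
conditions recalled in the introduction. Its only nonzero local sequence is
$\delta(p,1)=(1,1,1,\dots)$. By Theorem \ref{thm:main} it has an ergodic
realization if and only if $p$ is odd.
\end{remark}

\subsection{Related notations}

Let $R=\Z[t^{\pm1}]$. Given a pair $(p,m)$, let $\xi$ and $\zeta_k$ be roots of
unity in $\overline{\Q}_p$ of orders $m$ and $p^k$. Let $v$ be the valuation with
$v(p)=1$. We write
\begin{align*}
 &q=p^f, && W=\Z_p[\xi], && \Lambda=W[[T]],\\
 &\pi_k=\zeta_k-1, && \omega_k=(1+T)^{p^k}-1, &&
 \Phi_j=\omega_j/\omega_{j-1}\quad(j\ge1).
\end{align*}
The ring $W$ is unramified over $\Z_p$ with residue field $\mathbb F_q$, and
$q=2$ only for $(p,m)=(2,1)$. The extension $W[\zeta_k]/W$ is totally ramified of
degree $\varphi_k$. We have $\pi_0=0$, and $v(\pi_k)=1/\varphi_k$ for $k\ge1$.

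Regard $\Lambda$ as an $R$-algebra through $t\mapsto\xi(1+T)$. Then
\begin{equation}\label{eq:ideal}
 (t^n-1)\Lambda=
 \begin{cases}\omega_{v_p(n)}\Lambda&\text{if }m\mid n,\\
 \Lambda&\text{otherwise.}\end{cases}
\end{equation}
Call $F\in\Lambda$ \emph{regular} if $F(\pi_k)\ne0$ for all $k\ge0$, and in that
case put
\[
 d_k(F)=\varphi_k\,v(F(\pi_k))\in\Z_{\ge0},\qquad d(F)=(d_k(F))_{k\ge0}.
\]
Clearly $d(FG)=d(F)+d(G)$.

\section{Proof of the theorems}

Since (ii) implies (i), the proof of Theorem \ref{thm:main} has two parts:
\textbf{necessity}, which is (i)$\Rightarrow$(iii), and \textbf{realization},
which is (iii)$\Rightarrow$(ii). Theorem \ref{thm:prof} is proved alongside.

\subsection{Necessity of the local conditions}

We proceed in three steps:
\begin{itemize}
\item identify the admissible sequences with the sequences $d(F)$;
\item attach a power series to each pair $(p,m)$ when $X$ is abelian;
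\item reduce an arbitrary compact group to the abelian case.
\end{itemize}

\begin{lemma}\label{lem:series}
If $F\in\Lambda$ is regular, then $d(F)$ is admissible. Conversely, every
admissible sequence equals $d(F)$ for some regular $F\in\Z[\xi][T]$.
\end{lemma}

\begin{proof}
By the Weierstrass preparation theorem, $F$ is the product of a unit, a power of
$p$, and a monic polynomial over $W$ whose roots have positive valuation. These
roots are nonzero, since $F(0)\ne0$. A unit has $d=0$, and $d(p)$ is of type (I)
with $r=1$, $s=\infty$.

Conjugate roots have the same valuation. Grouping the roots by valuation, it
therefore remains to treat a regular monic $P\in W[T]$ of degree $s\ge1$ all of
whose roots have valuation $r/s$, where $r=v(P(0))\ge1$. Here $d_0(P)=r$. For
$k\ge1$, apply the ultrametric inequality to the factors $\pi_k-\theta$ of
$P(\pi_k)$. This gives
\[
 d_k(P)=\min(r\varphi_k,s)\ \text{ if }s\ne r\varphi_k,\qquad
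 d_k(P)\ge s\ \text{ if }s=r\varphi_k .
\]
The numbers $\varphi_1,\varphi_2,\dots$ are distinct, so there are three cases.

If $r>s$, then $d(P)=(r,s,s,\dots)$ is of type (II) with $j=0$.

If $r\le s$ and $s\ne r\varphi_j$ for all $j\ge1$, then $d(P)$ is of type (I). It
is not an excluded sequence, since for $p=2$ every power of $2$ is some
$\varphi_j$ with $j\ge1$.

If $s=r\varphi_j$ with $j\ge1$, then $d(P)$ is of type (II) when $d_j(P)>s$, and
is given by the formula in (I) when $d_j(P)=s$. We must rule out the latter when
$q=2$ and $r=1$. In that case $P$ is Eisenstein, so $\pi_j^s$ and $P(0)$ have
valuation $1$ and all other terms of $P(\pi_j)$ have larger valuation. The residue
field of $W[\zeta_j]$ is $\mathbb F_2$. Hence $v(\pi_j^s+P(0))>1$, and $d_j(P)>s$.

For the converse it suffices to obtain the basic sequences. For $j\ge1$ we have
\begin{equation}\label{eq:phi}
 \Phi_j(\pi_k)=p\ \ (k<j),\qquad \Phi_j(\pi_j)=0,\qquad
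 v(\Phi_j(\pi_k))=\frac{\varphi_j}{\varphi_k}<1\ \ (k>j).
\end{equation}
For type (I) take
\[
 F=\begin{cases}
 p^r&\text{if }s=\infty,\\
 p^r\,h(\Phi_j/p)&\text{if }s=r\varphi_j\text{ with }j\ge1,\\
 T^s+p^r&\text{otherwise.}\end{cases}
\]
Here $h\in\Z[\xi][y]$ is monic of degree $r$, with $h(0)$ and $h(1)$ units of $W$.
For $r\ge2$ we use $h=y^r-y+1$. For $r=1$ we have $q>2$, and we use $h=y-c$ with
$c\not\equiv0,1$ modulo $pW$. For type (II) take
\[
 F=\begin{cases}
 T^r+p^{r+e}&\text{if }j=0,\\
 \Phi_j^{\,r}+p^rT^e&\text{if }j\ge1 .\end{cases}
\]
In every case, \eqref{eq:phi} and the values of $v(\pi_k)$ show that $F$ is regular
and that $d(F)$ is the required sequence.
\end{proof}

The next lemma and the inverse limit used after it are classical tools of
Iwasawa theory \cite[Chapter 13]{Wa}.

\begin{lemma}\label{lem:index}
Let $N$ be the cokernel of a square matrix $B$ over $\Lambda$, and put $F=\det B$.
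The groups $N/\omega_kN$ are all finite if and only if $F$ is regular. In that
case
\[
 |N/\omega_kN|=q^{\,d_0(F)+\dots+d_k(F)} .
\]
\end{lemma}

\begin{proof}
If $B$ has size $r$, then $N/\omega_kN$ is the cokernel of $B$ acting on the free
$W$-module $(\Lambda/\omega_k)^r$. Extending scalars to $\overline{\Q}_p$, we see
that the determinant of this map over $W$ is $\prod_{\zeta^{p^k}=1}F(\zeta-1)$.
The $\varphi_j$ roots of unity of order $p^j$ are conjugate over $W$, so together
they contribute $d_j(F)$ to its valuation.
\end{proof}

We also need the following criterion. The equivalence of (a) and (b) is due to
Halmos \cite{H} and Kaplansky \cite{K}, and (c) is also well known.

\begin{lemma}\label{lem:erg}
For an automorphism $\alpha$ of a compact group $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha$ is ergodic.
\item[(b)] No nontrivial irreducible character of $X$ is fixed by any $\alpha^n$
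with $n\ge1$.
\item[(c)] For every $n\ge1$, the map $x\mapsto x^{-1}\alpha^n(x)$ is onto $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The automorphism permutes the Peter--Weyl blocks of $L^2(X)$. An invariant
function has no component in a block with infinite orbit, while the sum of the
characters in a finite orbit is invariant. This gives (a)$\Leftrightarrow$(b).

Let $X$ act on itself by $y\mapsto x^{-1}y\,\alpha^n(x)$. Since $X$ is compact, the
action is transitive if and only if every invariant continuous function is
constant. The action preserves each block. For $\sigma$ irreducible, the function
$y\mapsto\tr(B\sigma(y))$ is invariant if and only if $B$ intertwines $\sigma$
with $\sigma\circ\alpha^n$. This gives (b)$\Leftrightarrow$(c).
\end{proof}

\begin{proposition}\label{prop:ab}
Suppose $a$ is realized by an ergodic automorphism of a compact abelian group $X$.
Then every $\delta(p,m)$ is admissible. If $X$ is totally disconnected, then
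$\delta(p,m)$ is a nonnegative integer multiple of $(\varphi_k)_{k\ge0}$.
\end{proposition}

\begin{proof}
The dual group $M$ of $X$ is an $R$-module, with $t$ acting as the dual of
$\alpha$. It need not be finitely generated. By duality $|M/(t^n-1)M|=a_n$, and
by Lemma \ref{lem:erg} each $t^n-1$ is injective on $M$.

Let $\fm$ be a maximal ideal of $R$. The field $R/\fm$ is finite. Let $p$ be its
characteristic and $m$ the order of $t$ in it, so that it has $q$ elements. Each
pair $(p,m)$ comes from finitely many $\fm$. Choose $\xi$ so that $\fm$ is the
preimage of the maximal ideal of $\Lambda$. The map $\widehat R_\fm\to\Lambda$ is
then onto, because it is onto on residue fields and $p$, $t^m-1$ generate the
maximal ideal of $\Lambda$. Both rings are domains of dimension two, so it is an
isomorphism.

Put $u_k=t^{mp^k}-1$, and define
\[
 N_k=M_\fm/u_kM_\fm,\qquad N=\varprojlim N_k .
\]
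The $N_k$ are finite, hence are $\Lambda$-modules, and $N_j/\omega_kN_j=N_k$ for
$j\ge k$. Inverse limits of finite modules are exact, so $N/\omega_kN=N_k$.
Choose finitely many elements of $M$ whose images generate $N_0$. They generate
every $N_k$ by Nakayama's lemma, and so they generate $N$ by compactness.

We claim that $u_0$ is injective on $N$. Suppose that $u_0x=0$ with $x=(x_k)$, and
lift $x_k$ to $y\in M_\fm$. Then $u_0y\in u_kM_\fm$. Since $u_0$ is injective on
$M_\fm$, we get $y\in(u_k/u_0)M_\fm$. Each $u_i/u_{i-1}$ lies in $\fm$, so
$u_k/u_0\in\fm^k$. Thus $x_j\in\fm^kN_j$ for all $k\ge j$, which forces $x_j=0$.

If $N\ne0$, it therefore has depth at least one, and by the Auslander--Buchsbaum
formula its projective dimension is at most one. It has rank zero, since $N/TN$ is
finite. Hence $N$ is the cokernel of a square matrix. Let $F_\fm$ be the
determinant, with $F_\fm=1$ if $N=0$. By Lemma \ref{lem:index}, $F_\fm$ is regular.

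The finite module $M/(t^n-1)M$ is the product of its localizations. By
\eqref{eq:ideal}, the localization at $\fm$ is $N_{v_p(n)}$ if $m\mid n$, and zero
otherwise. Comparing Lemma \ref{lem:index} with \eqref{eq:local}, we obtain
\[
 \delta(p,m)=\sum_{\fm}d(F_\fm),
\]
where $\fm$ runs over the maximal ideals belonging to $(p,m)$. This is admissible
by Lemma \ref{lem:series}.

If $X$ is totally disconnected, then $M$ is a torsion group. The chosen generators
of $N$ are then killed by a power of $p$. So $F_\fm$ is a unit times a power of
$p$, and $d(p)=(\varphi_k)_{k\ge0}$.
\end{proof}

We turn to nonabelian groups. The idea of breaking an automorphism into abelian
pieces and shifts goes back to Yuzvinskii \cite{Y}; see also \cite{MT}. To count
periodic points we need the kernels to be ergodic, and we prove this directly.

\begin{lemma}\label{lem:step}
Let $\alpha$ be an ergodic automorphism of a compact group $X\ne1$. There is a
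closed normal invariant subgroup $Y\ne X$ on which $\alpha$ is ergodic, and such
that $X/Y$ is either abelian or isomorphic to a full shift $S^{\Z}$ over a compact
group $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:erg}(b), $\alpha^n$ acts ergodically on $X^r$ for all $n,r\ge1$.
So every continuous $\alpha^n$-invariant function on $X^r$ is constant.

Suppose first that $Y=\overline{[X,X]}$ is not $X$. Let $\chi$ be an irreducible
character of $Y$ fixed by $\alpha^n$. For each $r$, the function
$\chi([x_1,y_1]\cdots[x_r,y_r])$ on $X^{2r}$ is invariant, hence equal to
$\chi(1)$. By density $\chi$ is trivial. Thus $\alpha$ is ergodic on $Y$.

Now suppose that $X=\overline{[X,X]}$. By the Peter--Weyl theorem $X$ has a
nontrivial compact Lie quotient, which has no nontrivial abelian quotient. So
there is a surjection $\theta\colon X\to S$, where $S$ is either a finite
nonabelian simple group or a connected compact simple Lie group with trivial
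centre.

The kernels of the maps $\theta\alpha^i$, $i\in\Z$, are distinct. Otherwise some
$\alpha^n$ with $n\ge1$ would induce an automorphism of $S$. This contradicts
Lemma \ref{lem:erg}(b), because $S$ has finitely many irreducible characters of
each degree.

The closed normal subgroups of a finite power of $S$ are the subproducts. By
induction, any finitely many of the maps $\theta\alpha^i$ are therefore jointly
surjective. By compactness,
\[
 \Theta=(\theta\alpha^i)_{i\in\Z}\colon X\longrightarrow S^{\Z}
\]
is onto. It carries $\alpha$ to the shift. Put $Y=\ker\Theta$, and let $(\tau,V)$
be an irreducible representation of $Y$ with $\tau\circ\alpha^n\cong\tau$. We must
show that $\tau$ is trivial.

The group $X$ acts by conjugation on the irreducible characters of $Y$. The inner
product of $\tr\tau$ with its conjugate by $x$ is a continuous $\alpha^n$-invariant
function of $x$, so it is identically $1$. Thus every conjugate of $\tau$ is
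equivalent to $\tau$. Since $\tau(Y)$ spans $\End V$, the formula
\[
 \Pi(x)\,\tau(y)=\tau(xyx^{-1})
\]
defines a representation $\Pi$ of $X$ on $\End V$. We have
$\Pi\circ\alpha^n\cong\Pi$, so the character of $\Pi$ is constant and $\Pi$ is
trivial. It follows that $\dim V=1$ and that $\tau$ is invariant under conjugation
by $X$. In particular $\tau\circ\alpha^n=\tau$.

Take an irreducible representation $\sigma$ of $X$ whose restriction to $Y$
contains $\tau$. By invariance, $Y$ acts in $\sigma$ by the scalar $\tau$, so
$\Ad\sigma$ factors through $S^\Z$. For $I\subset\Z$ put
\[
 X_I=\{x\in X:\ \Theta(x)_i=1\text{ for all }i\in I\}.
\]
A Lie group has no small subgroups, so $\Ad\sigma$ is trivial on $X_I$ for some
finite $I$. Then $\sigma$ acts on $X_I$ by a scalar character $\psi$, which extends
$\tau$ and is invariant under conjugation by $X$.

Choose $l$ with $(I+ln)\cap I=\emptyset$. The character $\psi'=\psi\circ\alpha^{ln}$
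of $X_{I+ln}$ also extends $\tau$. The subgroup $H=X_{\Z\setminus I}$ lies in
$X_{I+ln}$, and we have $X=HX_I$ and $H\cap X_I=Y$. Hence
\[
 \Psi(hx)=\psi'(h)\,\psi(x)\qquad(h\in H,\ x\in X_I)
\]
is a well defined continuous function on $X$. It is a homomorphism, because $\psi$
is invariant under conjugation. Since $X=\overline{[X,X]}$, we get $\Psi=1$, and so
$\tau=\Psi|_Y$ is trivial.
\end{proof}

Now let an ergodic automorphism of a compact group $X$ realize $a$. We define closed
invariant subgroups $Y_i$, indexed by ordinals, on each of which $\alpha$ is
ergodic. Put $Y_0=X$. If $Y_i\ne1$, obtain $Y_{i+1}$ by applying Lemma
\ref{lem:step} to $Y_i$. At a limit ordinal take the intersection; condition (c) of
Lemma \ref{lem:erg} passes to it by compactness. The chain decreases strictly, so it
ends at the trivial group.

The map $\Fix_n(Y_i)\to\Fix_n(Y_i/Y_{i+1})$ is onto. Indeed, if
$x^{-1}\alpha^n(x)\in Y_{i+1}$, then this element equals $z^{-1}\alpha^n(z)$ for some
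$z\in Y_{i+1}$, and $xz^{-1}$ is fixed by $\alpha^n$. As $\Fix_n(X)$ is finite, we
conclude that
\begin{equation}\label{eq:prod}
 a_n=\prod_i|\Fix_n(Y_i/Y_{i+1})| ,
\end{equation}
where all factors are finite and almost all equal $1$.

If $Y_i/Y_{i+1}$ is a shift $S^\Z$, the case $n=1$ shows that $S$ is finite. Its
counts $|S|^n$ are then those of the ergodic shift over the abelian group
$\Z/|S|\Z$. So Proposition \ref{prop:ab} applies to every factor in \eqref{eq:prod},
and $\delta(p,m)$ is a sum of admissible sequences, one for each $i$. By Remark
\ref{rem:fin}, each nonzero term contributes a factor $p$ to $a_m$, so only finitely
many terms are nonzero. This proves (i)$\Rightarrow$(iii).

If $X$ is totally disconnected, so is each $Y_i/Y_{i+1}$. The second part of
Proposition \ref{prop:ab} then gives the necessity in Theorem \ref{thm:prof}.

\subsection{Realization}

The module $\Lambda/(F)$ has the right quotients, but it is uncountable and may have
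$p$-torsion. The following construction removes both defects.

\begin{proposition}\label{prop:real}
Let $\delta$ be admissible at $(p,m)$. There is a countable $R$-module $M$,
torsion-free as a group, on which every $t^n-1$ is injective, and such that
\[
 |M/(t^n-1)M|=\begin{cases}q^{\,\delta_0+\dots+\delta_{v_p(n)}}&\text{if }m\mid n,\\
 1&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $A$ be the localization of $\Z[\xi][T]$ at its intersection with the maximal
ideal of $\Lambda$. It is a countable regular local $R$-algebra of dimension two, with
completion $\Lambda$. By Lemma \ref{lem:series} there is a regular $F\in A$ with
$d(F)=\delta$.

By \eqref{eq:ideal} and Lemma \ref{lem:index}, the ring $\Lambda/(F,t^n-1)$ is finite
of the stated order. It is the completion of $A/(F,t^n-1)$, so the two rings are equal.
In particular $F$ and $t^n-1$ are coprime in the factorial ring $A$.

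Let $\Sigma$ be the multiplicative set generated by all the $t^n-1$. Inside the
fraction field of $A$, define
\[
 J=F\cdot\Sigma^{-1}A,\qquad M=A+J .
\]
This field is countable and has characteristic zero, and each $t^n-1$ is nonzero in it.
So $M$ is countable and torsion-free, and $t^n-1$ is injective on it. Coprimality gives
$A\cap J=FA$, whence $M/J\cong A/FA$. Finally $(t^n-1)J=J$, and therefore
\[
 M/(t^n-1)M\cong A/(F,t^n-1). \qedhere
\]
\end{proof}

Assume (iii). Let $M$ be the direct sum, over all pairs $(p,m)$, of the modules given by
Proposition \ref{prop:real} for $\delta(p,m)$. Its dual $X$ is a connected compact
metrizable abelian group, and the automorphism dual to $t$ is ergodic by Lemma
\ref{lem:erg}. By \eqref{eq:local},
\[
 |\Fix_n(X)|=|M/(t^n-1)M|=a_n .
\]
This completes the proof of Theorem \ref{thm:main}.

For the sufficiency in Theorem \ref{thm:prof}, use instead the module
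$(A/pA)^{\delta_0(p,m)}$ at each pair. It is a torsion group, so the dual of the direct
sum is totally disconnected. Each $t^n-1$ is nonzero in the domain $A/pA$, which gives
ergodicity. The counts are correct because $d(p)=(\varphi_k)_{k\ge0}$. This proves
Theorem \ref{thm:prof}.

\begin{corollary}
For all real $C,\kappa>0$ there is an ergodic automorphism of a connected compact
metrizable abelian group $X$ with
\[
 \lim_{n\to\infty}n^{-\kappa}\log|\Fix_n(X)|=C .
\]
\end{corollary}

\begin{proof}
We choose primes as Ward does in \cite{W}. Let $p_m$ be the least odd prime congruent to
$1$ modulo $m$. By Linnik's theorem \cite{Li}, $\log p_m=O(\log 2m)$. Put
\[
 J_\kappa(m)=m^\kappa\prod_{\ell\mid m,\ \ell\text{ prime}}(1-\ell^{-\kappa}),\qquad
 r_m=\Big\lceil\frac{C\,J_\kappa(m)}{\log p_m}\Big\rceil ,
\]
so that $\sum_{m\mid n}J_\kappa(m)=n^\kappa$. Let $\delta(p_m,m)=(r_m,r_m,\dots)$, which
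is of type (I), and let all other local sequences vanish. Since $f(p_m,m)=1$, Theorem
\ref{thm:main} realizes the sequence
\[
 \log a_n=\sum_{m\mid n}r_m\log p_m+\sum_{m\mid n}v_{p_m}(n)\,r_m\log p_m .
\]
For every $\varepsilon>0$, the number of divisors of $n$ is $O(n^\varepsilon)$. The first
sum is thus $Cn^\kappa+O(n^\varepsilon)$. A nonzero term of the second sum has
$mp_m\mid n$, so that $m\le\sqrt n$. Hence the second sum is
$O(n^{\kappa/2+\varepsilon})$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We close with two questions that our results leave open.

The first is to remove ergodicity. For abelian $X$ our argument reduces this to a problem
about finite groups. The module $N$ in Proposition \ref{prop:ab} is still finitely
generated and of rank zero, but its largest finite submodule $E$ may be nonzero. The
quotient $N/E$ is the cokernel of a square matrix, and every $\omega_k$ is injective on
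it. So a local sequence is the sum of an admissible sequence and the local sequence of a
finite $\Lambda$-module, and by taking direct sums all such sums occur. We do not have an
explicit description of the sequences that come from finite modules.

The second is to control the entropy. The groups built in Proposition \ref{prop:real} are
infinite dimensional, and the freedom to choose all local sequences independently relies
on this. It would be interesting to find the least entropy with which a given sequence can
be realized. By the work of Lind \cite{L}, even the set of possible entropies depends on
Lehmer's problem.

\begin{thebibliography}{99}

\bibitem{BGW} J. Byszewski, G. Graff and T. Ward, \emph{Dold sequences, periodic points,
and dynamics}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem{CEW} V. Chothi, G. Everest and T. Ward, \emph{$S$-integer dynamical systems:
periodic points}, J. Reine Angew. Math. \textbf{489} (1997).

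\bibitem{EPPW} G. Everest, A. J. van der Poorten, Y. Puri and T. Ward, \emph{Integer
sequences and periodic points}, J. Integer Seq. \textbf{5} (2002).

\bibitem{H} P. R. Halmos, \emph{On automorphisms of compact groups}, Bull. Amer. Math.
Soc. \textbf{49} (1943).

\bibitem{HW} A. Haynes and C. J. White, \emph{Group automorphisms with prescribed growth
of periodic points, and small primes in arithmetic progressions in intervals}, Adv. Math.
\textbf{252} (2014).

\bibitem{K} I. Kaplansky, \emph{Groups with representations of bounded degree}, Canad. J.
Math. \textbf{1} (1949).

\bibitem{KOR} K. H. Kim, N. S. Ormes and F. W. Roush, \emph{The spectra of nonnegative
integer matrices via formal power series}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{L} D. A. Lind, \emph{The structure of skew products with ergodic group
automorphisms}, Israel J. Math. \textbf{28} (1977).

\bibitem{Li} Yu. V. Linnik, \emph{On the least prime in an arithmetic progression I, II},
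Mat. Sbornik \textbf{15} (1944).

\bibitem{MT} G. Miles and R. K. Thomas, \emph{The breakdown of automorphisms of compact
topological groups}, in: Studies in probability and ergodic theory, Academic Press, 1978.

\bibitem{Mi} R. Miles, \emph{Periodic points of endomorphisms on solenoids and related
groups}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem{MSW} R. Miles, M. Staines and T. Ward, \emph{Dynamical invariants for group
automorphisms}, Contemp. Math. \textbf{631} (2015).

\bibitem{Mo} P. Moss, \emph{The arithmetic of realizable sequences}, Ph.D. thesis,
University of East Anglia, 2003.

\bibitem{PW} Y. Puri and T. Ward, \emph{Arithmetic and growth of periodic orbits}, J.
Integer Seq. \textbf{4} (2001).

\bibitem{W} T. Ward, \emph{Group automorphisms with few and with many periodic points},
Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{Wa} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
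Springer, 1997.

\bibitem{Y} S. A. Yuzvinskii, \emph{Metric properties of endomorphisms of compact
groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965).

\end{thebibliography}

\end{document}
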